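\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pls}{\mathfrak{pls}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\grte}{\mathfrak{grt}_{\rm ell}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\overline{\mathfrak{t}}_{1,3}}

\begin{document}

\title{Polar double shuffle equations and elliptic braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
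\maketitle

\tableofcontents

\begin{abstract}
Let $\pls$ be the Lie algebra of solutions with poles of the linearized double shuffle equations. F.~Brown conjectured that it is generated in depth one, and so coincides with the Lie algebra of geometric derivations of the fundamental Lie algebra of a punctured elliptic curve. He proved this up to depth $3$.

We show that the conjecture is false in depth $8$ and in every depth $r\geq 10$, and that the number of missing solutions grows at least exponentially with $r$. These solutions are still missing if all even rational functions of one variable are admitted as generators.

The proof uses explicit elements of the group ring of ${\rm GL}_r(\Z)$, indexed by words in two letters. They kill all brackets of even functions of one variable. On the new solutions they return the coefficients of elements of the Grothendieck--Teichm\"uller Lie algebra.
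\end{abstract}

\section{Introduction}

\subsection{Linearized double shuffle equations with poles}

Denote by $\cO_r$ the space of rational functions $f(x_0,\ldots,x_r)$ over $\Q$ which are invariant under a simultaneous translation of the variables. The number $r$ is the {\it depth}. If $f$ is homogeneous, its {\it weight} is $r+\deg f$. We also write $f$ in terms of the differences $u_i=x_i-x_{i-1}$:
\[
f^\sharp(u_1,\ldots,u_r):=f(0,\ u_1,\ u_1+u_2,\ \ldots,\ u_1+\cdots+u_r).
\]

\paragraph{The equations.} For $p,q\geq1$ with $p+q=r$, let ${\rm Sh}_{p,q}$ be the set of sequences $(i_1,\ldots,i_r)$ obtained by shuffling $(1,\ldots,p)$ with $(p+1,\ldots,r)$. The linearized double shuffle equations are
\begin{align}
\sum_{{\rm Sh}_{p,q}} f^\sharp(u_{i_1},\ldots,u_{i_r})&=0, \label{S1}\\
\sum_{{\rm Sh}_{p,q}} f(x_0,x_{i_1},\ldots,x_{i_r})&=0. \label{S2}
\end{align}
In depth one they are replaced by the condition that $f^\sharp$ is even. Their polynomial solutions give upper bounds for the dimensions of the depth-graded spaces of multiple zeta values \cite{G}, \cite{IKZ}. Solutions with poles were studied by Ecalle \cite{Ec} and Brown \cite{B2}, \cite{B3}.

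\begin{definition}[\cite{B2}, \cite{B3}]
The space $\pls_r$ consists of the solutions $f\in\cO_r$ such that
\[
u_1\cdots u_r\,(u_1+\cdots+u_r)\,f^\sharp(u_1,\ldots,u_r)
\]
is a polynomial. Its weight $w$ part is $\pls_{w,r}$, and $\pls:=\bigoplus_{r\geq1}\pls_r$.
\end{definition}

The space $\pls$ is a bigraded Lie algebra for the Ihara bracket $\{f,g\}=f\circ g-g\circ f$. Here, for $f\in\cO_r$ and $g\in\cO_s$,
\begin{equation}\label{ihara}
\begin{split}
f\circ g:={}&\sum_{i=0}^{s} f(x_i,\ldots,x_{i+r})\,g(x_0,\ldots,x_i,x_{i+r+1},\ldots,x_{r+s})\\
&+(-1)^r\sum_{i=1}^{s} f(-x_{i+r},\ldots,-x_i)\,g(x_0,\ldots,x_{i-1},x_{i+r},\ldots,x_{r+s}).
\end{split}
\end{equation}

\paragraph{Geometric derivations.} Let $\LL(a,b)$ be the free Lie algebra on $a,b$. It is the graded Lie algebra of the fundamental group of an elliptic curve with one puncture. An element $\alpha\in\LL(a,b)$ of degree $r\geq 1$ in $b$ is a Lie polynomial in the free variables $b^{(k)}:={\rm ad}(a)^k b$. Expand it as $\alpha=\sum c_{k_1\ldots k_r}b^{(k_1)}\cdots b^{(k_r)}$, and define $f_\alpha\in\cO_r$ by
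\begin{equation}\label{falpha}
f_\alpha^\sharp(u_1,\ldots,u_r):=\frac{\sum c_{k_1\ldots k_r}u_1^{k_1}\cdots u_r^{k_r}}{u_1\cdots u_r\,(u_1+\cdots+u_r)}.
\end{equation}
Lie polynomials are orthogonal to shuffle products, and the denominator is symmetric. So $f_\alpha$ always satisfies (\ref{S1}).

For each $n\geq0$ there is a homogeneous derivation $\varepsilon_{2n}$ of $\LL(a,b)$ with $\varepsilon_{2n}(a)=b^{(2n)}$ and $\varepsilon_{2n}[a,b]=0$. These derivations describe the monodromy of the universal elliptic curve \cite{CEE}, \cite{HM}. The functions $f^\sharp_{\varepsilon_{2n}(a)}=u_1^{2n-2}$ form a basis of $\pls_1$.

Consider the derivations $\delta$ which kill $[a,b]$, raise the degree in $b$, and have even total degree. On them the map $\delta\mapsto f_{\delta(a)}$ takes the commutator to the Ihara bracket, up to the choice of an overall sign \cite[Section 4]{B3}. So the Lie algebra generated by the $\varepsilon_{2n}$ is identified with the subalgebra
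\[
\fu\subset\pls
\]
generated by $\pls_1$.

\begin{conjecture}[{\cite[Conjecture 3]{B2}}]\label{conj}
One has $\fu=\pls$.
\end{conjecture}

The conjecture would describe the elliptic monodromy Lie algebra by explicit linear equations. It holds in depths $r\leq3$ \cite[Theorem 11.1]{B2}.

\subsection{Solutions which are not generated in depth one}

We compare $\pls$ with a space much larger than $\fu$. Let $\fl\subset\bigoplus_r\cO_r$ be spanned by the iterated Ihara brackets of {\it all} even rational functions of one variable. Their poles may have any order and any position. Clearly $\fu\subset\fl$.

Let $\grt\subset\LL(X,Y)$ be the graded Grothendieck--Teichm\"uller Lie algebra, denoted $\grt_1$ in \cite{D}. It lives in weights $\geq3$. By \cite{B1} it contains a free Lie algebra $\fg$ with one generator $\sigma_w$ in each odd weight $w\geq3$.

\begin{theorem}\label{main}
For every $w$ there is a linear map $z:[\grt,\grt]_w\to\pls_{w,w}$ such that $z(\psi)\notin\fl$ for all $\psi\neq0$. In particular,
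\begin{equation}\label{bound}
\dim\pls_{w,w}-\dim\fu_{w,w}\ \geq\ \dim\,[\fg,\fg]_w .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Conjecture \ref{conj} is false in depth $8$ and in every depth $\geq10$. The right hand side of (\ref{bound}) is asymptotic to $\theta^w/w$, where $\theta=1.3247\ldots$ is the real root of $\theta^3=\theta+1$.
\end{corollary}

The first values are in Table \ref{tab}. Three remarks put the result in context.

\begin{table}[ht]
\centering
\caption{The lower bound (\ref{bound}) for the codimension of $\fu_{w,w}$ in $\pls_{w,w}$.}\label{tab}
\vskip 2mm
\begin{tabular}{c||c|c|c|c|c|c|c|c|c|c|c|c|c|}
$w$&8&9&10&11&12&13&14&15&16&17&18&19&20\\ \hline\hline
$\dim\,[\fg,\fg]_w$&1&0&1&1&2&2&3&3&5&6&8&10&13\\ \hline
\end{tabular}
\end{table}

\paragraph{1.} The new solutions have degree zero. Only in this degree can a homogeneous function miss the equations by a non-zero constant. An example in depth $3$, cf.\ \cite{B2}, is
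\[
f^\sharp=\frac43+\frac{u_1}{u_3}+\frac{u_3}{u_1}+\frac{u_0}{u_2}+\frac{u_2}{u_0},\qquad u_0:=-u_1-u_2-u_3 .
\]
It satisfies (\ref{S1}), while the sums in (\ref{S2}) are equal to $4$. We attach functions with constant defects to all elements of $\grt$. For commutators the defects vanish. The first case is $[\sigma_3,\sigma_5]$, in depth $8$.

\paragraph{2.} The underlying derivations are known. Enriquez \cite{E} lifted $\grt$ to derivations of $\LL(a,b)$. Hain and Matsumoto \cite{HM} studied the motivic version of this lift, whose independence from the geometric derivations is tied to Oda's conjecture, proved by Takao \cite{T}. Schneps \cite{S}, using Ecalle's theory, showed that the lifts satisfy (\ref{S1}), and satisfy (\ref{S2}) up to constants; see also \cite{LMS}. These are the closest earlier results, and they offer a second route to the inequality $\fu\neq\pls$ once the constants are controlled. We do not know of a place where that conclusion is drawn. The assertion about $\fl$ needs a different argument, since elements of $\fl$ need not act on $\LL(a,b)$.

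\paragraph{3.} Theorem \ref{main} does not decide the conjecture in depths $4,5,6,7,9$. It also says nothing about the polynomial solutions.

\subsection{Operators attached to words}

The group ring $\Z[{\rm GL}_r(\Z)]$ acts on $\Q(u_1,\ldots,u_r)$ by linear substitutions. Call a word $W$ in the letters $X,Y$ {\it mixed} if it contains both of them. Write $(\psi|W)$ for the coefficient of $W$ in $\psi\in\LL(X,Y)$. In Section \ref{sec2} we assign to each mixed word of length $r$ an operator
\[
\Pi_W:\cO_r\longrightarrow\Q(u_1,\ldots,u_r),
\]
given by the action of an element of $\Z[{\rm GL}_r(\Z)]$ on $f^\sharp$.

\begin{theorem}\label{tool}
a) The operators $\Pi_W$ vanish on $\fl\cap\cO_r$.

b) There is a linear map $\psi\mapsto\alpha(\psi)$ from $\grt_r$ to the part of $\LL(a,b)$ of degree $r+1$ in $a$ and $r$ in $b$, such that
\[
\Pi_W(f_{\alpha(\psi)})=(\psi|W)\qquad\mbox{for all mixed words $W$ of length $r$}.
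\]

c) For $f=f_{\alpha(\psi)}$ the left hand side of (\ref{S2}) is the constant $(-1)^{p-1}(\psi|Y^qX^p)$.
\end{theorem}

\paragraph{Conclusion.} The equations (\ref{S2}) test only the coefficients of $\psi$ at the words $Y^qX^p$. Membership in $\fl$ forces all its coefficients to vanish. A non-zero commutator in $\grt$ passes the first test and fails the second.

\section{The main construction}\label{sec2}

\paragraph{The key idea.} We let the Lie algebra of three-strand braids on an elliptic curve act on words whose letters are labelled by linearly independent vectors of a lattice. In this representation the operators ${\rm ad}(a_i)$ multiply by linear forms, and one can divide by these forms. The denominator of (\ref{falpha}) then appears by itself. As a result, a braid relation for $\alpha$ becomes a family of equations for $f_\alpha$ with {\it constant} coefficients, and such equations make sense for functions with arbitrary poles.

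\subsection{An outline of the construction}

\begin{enumerate}
\item In Section \ref{ssE} we recall the lift of $\grt$ to genus one. We use just one of the equations which it satisfies.
\item In Section \ref{ssR} we construct the representation on labelled words.
\item In Section \ref{ssP} we define $\Pi_W$ as a matrix coefficient, and prove Theorem \ref{tool}b).
\item In Section \ref{sec3} we evaluate $\Pi_W$ on brackets, and compute it for $W=Y^qX^p$. This gives the parts a) and c).
\end{enumerate}

\subsection{Elliptic braids}\label{ssE}

The Lie algebra $\ft$ has generators $a_i,b_i$ and $t_{ij}=t_{ji}$, where $\{i,j,k\}=\{1,2,3\}$, and relations
\begin{equation}\label{rel}
\begin{gathered}
a_1+a_2+a_3=b_1+b_2+b_3=0,\qquad [a_i,a_j]=[b_i,b_j]=0,\\
[a_i,b_j]=t_{ij},\qquad [a_k,t_{ij}]=[b_k,t_{ij}]=0 .
\end{gathered}
\end{equation}
We say that a derivation of $\LL(a,b)$ has bidegree $(w,r)$ if it raises the degree in $a$ by $w$ and the degree in $b$ by $r$. We put $\grt_w$ in bidegree $(w,w)$.

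\begin{theorem}[Enriquez {\cite[Section 4]{E}}]\label{enr}
There is a bigraded Lie algebra $\grte$ over $\Q$, whose elements are pairs $(\psi,\delta)$ with $\psi\in\grt$ and $\delta$ a derivation of $\LL(a,b)$ killing $[a,b]$. It has the following properties.

i) For each such pair, the element $\alpha=\delta(a)$ satisfies in $\ft$ the equation
\begin{equation}\label{braid}
[a_1,\alpha(a_3,b_3)]-[a_3,\alpha(a_1,b_1)]=[a_1,[a_3,\psi(t_{12},t_{23})]].
\end{equation}

ii) The maps $(\psi,\delta)\mapsto\psi$ and $(\psi,\delta)\mapsto\delta$ are homomorphisms, and the first is surjective.

iii) The pairs $(0,\varepsilon_{2n})$, $n\geq2$, belong to $\grte$.
\end{theorem}

In \cite{E} the lift of $\psi$ lies in a completion. The defining equations are linear and bihomogeneous, so each bihomogeneous component of a solution is a solution. We keep the direct sum of the components. The conventions for the signs of $\psi$ and of the brackets play no role below.

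\subsection{A representation on labelled words}\label{ssR}

\paragraph{1. The algebra $F$.} Fix $r\geq2$. Set
\[
K:=\Q(u_1,\ldots,u_r),\qquad \Lambda:=\Z u_1\oplus\cdots\oplus\Z u_r\subset K .
\]
Consider the words in letters $A_v,B_v$, where $v\in\Lambda$ is the {\it label} of the letter. Take the algebra of all formal, possibly infinite, $K$-linear combinations of such words. Let $F$ be its quotient obtained by setting to zero each word whose sequence of labels is linearly dependent over $\Q$. We write $\langle U,\xi\rangle$ for the coefficient in $\xi\in F$ of a word $U$ with independent labels.

The operators of left multiplication by $A_v$ and $B_v$ are denoted by the same symbols. Define continuous $K$-linear derivations $h_1$, $h_3$ and $C_v$ by
\begin{equation}\label{der}
\begin{aligned}
h_1(A_s)&=sA_s, &\qquad h_3(A_s)&=0, &\qquad C_v(A_s)&=[A_{s+v},B_{-v}],\\
h_1(B_s)&=0, & h_3(B_s)&=sB_s, & C_v(B_s)&=[B_{s-v},A_v].
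\end{aligned}
\end{equation}

Each of the operators $A_v,B_v,C_v$ has the following two properties.

\begin{itemize}
\item It sends a word $U$ to a combination of words which are one letter longer. The labels of each of these words generate the same subgroup of $\Lambda$ as the labels of $U$ together with $v$.
\item A given word occurs in the image of $U$ for only finitely many pairs $(v,U)$.
\end{itemize}

By the first property the operators are well defined on $F$, and a product of them is zero if its subscripts are linearly dependent. By the second, we may form and multiply infinite sums such as $\sum_v c_vC_v$ with $c_v\in K$.

We have $[h_1,C_v]=vC_v$ and $[h_3,C_v]=-vC_v$. With $E_{m,n}:=[A_m,B_n]$, the last column of (\ref{der}) says that
\begin{equation}\label{three}
[C_{-n},A_{m+n}]=E_{m,n},\qquad [C_m,B_{m+n}]=-E_{m,n}.
\end{equation}
Finally, set
\[
S_v:=A_v+C_v,\qquad T_v:=B_v+C_{-v}.
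\]
Then $[h_1,S_v]=vS_v$ and $[h_3,T_v]=vT_v$.

\paragraph{2. The action of $\ft$.} The formulas below are a formal analogue of the realizations of elliptic braids by rational dynamical $r$-matrices, cf.\ \cite{CEE}.

\begin{proposition}\label{rep}
The following operators, with the sums taken over $v\in\Lambda-\{0\}$, define a representation of $\ft$ on $F$:
\[
\begin{aligned}
a_1&=h_1, &\qquad b_1&=-\sum v^{-1}S_v, &\qquad t_{12}&=\sum A_v,\\
a_2&=-h_1-h_3, & b_2&=\sum v^{-1}(A_v+B_v), & t_{23}&=\sum B_v,\\
a_3&=h_3, & b_3&=-\sum v^{-1}T_v, & t_{13}&=\sum C_v .
\end{aligned}
\]
\end{proposition}

\begin{proof}
The $a_i$ commute and have sum zero. The sum of the $b_i$ is zero since $\sum v^{-1}(C_v+C_{-v})=0$. The eigenvalues of $({\rm ad}\,a_1,{\rm ad}\,a_2,{\rm ad}\,a_3)$ on $A_v$, $B_v$ and $C_v$ are, respectively,
\[
(v,-v,0),\qquad(0,-v,v),\qquad(v,0,-v).
\]
This gives $[a_i,b_j]=t_{ij}$ and $[a_k,t_{ij}]=0$.

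The other relations follow from (\ref{three}). Summing over linearly independent pairs $(m,n)$, we get
\begin{align*}
[b_1,t_{23}]&=-\sum m^{-1}\bigl([A_m,B_n]+[C_m,B_{m+n}]\bigr)=0,\\
[b_3,t_{12}]&=-\sum n^{-1}\bigl([B_n,A_m]+[C_{-n},A_{m+n}]\bigr)=0,\\
[b_2,t_{13}]&=\sum (m+n)^{-1}\bigl([A_{m+n},C_{-n}]+[B_{m+n},C_m]\bigr)=0 .
\end{align*}
Since $\sum v^{-1}A_v$ commutes with itself, we also have
\[
[b_1,b_2]=\sum\Bigl(-\frac1{mn}+\frac1{n(m+n)}+\frac1{m(m+n)}\Bigr)E_{m,n}=0 .
\]
As $b_3=-b_1-b_2$, all the relations (\ref{rel}) hold.
\end{proof}

\subsection{The operators $\Pi_W$}\label{ssP}

For $f\in\cO_r$ consider the two elements of $F$
\[
S(f):=\sum f^\sharp(v_1,\ldots,v_r)\,S_{v_1}\cdots S_{v_r}(1),\qquad
T(f):=\sum f^\sharp(v_1,\ldots,v_r)\,T_{v_1}\cdots T_{v_r}(1).
\]
The sums are over the linearly independent $r$-tuples in $\Lambda$. Such a tuple is algebraically independent, so it can be substituted into any rational function.

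Given a word $W$ of length $r$ in $X,Y$, let $W(u)$ be the labelled word whose $i$-th letter is $A_{u_i}$ if the $i$-th letter of $W$ is $X$, and $B_{u_i}$ if it is $Y$.

\begin{definition}
For a mixed word $W$ of length $r$, set
\[
\Pi_W(f):=(-1)^r\,\bigl\langle W(u),\ T(f)-S(f)\bigr\rangle .
\]
\end{definition}

By the two properties in Section \ref{ssR}, only finitely many tuples contribute, and each of them is a basis of $\Lambda$. Thus
\begin{equation}\label{groupring}
\Pi_W(f)=\sum n_W(v_1,\ldots,v_r)\,f^\sharp(v_1,\ldots,v_r)
\end{equation}
is a finite sum over bases of $\Lambda$, with integers $n_W(v_1,\ldots,v_r)$ which do not depend on $f$. This is the element of $\Z[{\rm GL}_r(\Z)]$ announced in the Introduction.

\begin{proposition}\label{coef}
Let $(\psi,\delta)\in\grte$ have bidegree $(w,r)$ with $r\geq2$, and let $\alpha=\delta(a)$. Then $\Pi_W(f_\alpha)=(\psi|W)$ for all mixed words $W$ of length $r$.
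\end{proposition}

\begin{proof}
In the representation of Proposition \ref{rep} we have ${\rm ad}(a_1)^kb_1=-\sum v^{k-1}S_v$. So (\ref{falpha}) gives
\[
\alpha(a_1,b_1)=(-1)^r\sum(v_1+\cdots+v_r)\,f_\alpha^\sharp(v_1,\ldots,v_r)\,S_{v_1}\cdots S_{v_r}.
\]
The same holds for $\alpha(a_3,b_3)$ with $T$ in place of $S$. Since $h_1(1)=h_3(1)=0$, it follows that
\begin{equation}\label{vac}
\alpha(a_1,b_1)(1)=(-1)^rh_1S(f_\alpha),\qquad \alpha(a_3,b_3)(1)=(-1)^rh_3T(f_\alpha).
\end{equation}
Now apply both sides of (\ref{braid}) to $1\in F$:
\[
(-1)^r\,h_1h_3\bigl(T(f_\alpha)-S(f_\alpha)\bigr)=h_1h_3\,\psi\Bigl(\sum A_v,\sum B_v\Bigr).
\]
The operator $h_1h_3$ is diagonal on words. Its eigenvalue on $W(u)$ is the sum of the labels of the letters $A$, multiplied by the sum of the labels of the letters $B$. This is not zero because $W$ is mixed. So we may cancel $h_1h_3$ in the coefficient of $W(u)$. The coefficient of $W(u)$ in $\psi(\sum A_v,\sum B_v)$ is $(\psi|W)$.
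\end{proof}

\paragraph{Proof of Theorem \ref{tool}b).} By Theorem \ref{enr}ii), the part of $\grte$ of bidegree $(r,r)$ maps onto $\grt_r$. Choose a linear section $\psi\mapsto(\psi,\delta_\psi)$, set $\alpha(\psi):=\delta_\psi(a)$, and apply Proposition \ref{coef}. \qed

\section{Brackets and shuffles}\label{sec3}

\subsection{Brackets of functions of one variable}

\paragraph{Proof of Theorem \ref{tool}a).} Fix a way of bracketing $r$ elements. Let $\beta(\varphi_1,\ldots,\varphi_r)\in\cO_r$ be the corresponding iterated Ihara bracket of even rational functions $\varphi_j(u)$. By (\ref{ihara}), it is an integral combination of products of the $\varphi_j$ evaluated at differences of distinct variables. Together with (\ref{groupring}), this gives a finite sum
\begin{equation}\label{univ}
\Pi_W\bigl(\beta(\varphi_1,\ldots,\varphi_r)\bigr)=\sum_\nu m_\nu\,\varphi_1(l_{\nu,1})\cdots\varphi_r(l_{\nu,r}).
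\end{equation}
Here the integers $m_\nu$ and the non-zero linear forms $l_{\nu,j}\in\Lambda$ do not depend on the $\varphi_j$.

Suppose first that $\varphi_j=u^{2n_j-2}$ with $n_j\geq2$. Then $\beta(\varphi_1,\ldots,\varphi_r)=\pm f_{\delta(a)}$, where $\delta$ is the corresponding commutator of the $\varepsilon_{2n_j}$. By Theorem \ref{enr}, $(0,\delta)\in\grte$. So (\ref{univ}) is zero by Proposition \ref{coef}. By multilinearity, it is zero whenever all $\varphi_j\in u^2\Q[u^2]$.

Now let the $\varphi_j$ be arbitrary even rational functions. Take a point $c\in\Q^r$ such that none of the numbers $l_{\nu,j}(c)$ is zero or a pole of $\varphi_j$. By interpolation in the variable $u^2$, there are polynomials $\widetilde\varphi_j\in u^2\Q[u^2]$ with
\[
\widetilde\varphi_j\bigl(l_{\nu,j}(c)\bigr)=\varphi_j\bigl(l_{\nu,j}(c)\bigr)\qquad\mbox{for all }\nu .
\]
Replacing $\varphi_j$ by $\widetilde\varphi_j$ does not change the value of the right hand side of (\ref{univ}) at $c$. Hence that value is zero. Such points $c$ are Zariski dense, so (\ref{univ}) vanishes identically. \qed

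\subsection{The words $Y^qX^p$}

The next computation plays the role which Furusho's theorem \cite{F} has in genus zero: it extracts a shuffle relation from a braid relation. For Enriquez's section, the fact that the shuffle sums are constant is Schneps' theorem \cite{S}. We give a direct argument, which also identifies the constants.

Write $u_i=y_i-y_{i-1}$, and let $W=Y^qX^p$ with $p,q\geq1$. Then
\[
W(u)=B_{y_1-y_0}\cdots B_{y_q-y_{q-1}}\,A_{y_{q+1}-y_q}\cdots A_{y_r-y_{r-1}} .
\]
We view this word as a row of points $y_0,\ldots,y_r$ with one {\it marked point} $y_q$. The gaps to the left of the marked point carry letters $B$, and the gaps to the right carry letters $A$.

Let $\Sigma$ be the set of shuffles $(y_{i_1},\ldots,y_{i_r})$ of the two sequences
\[
(y_{q+1},\ldots,y_r)\qquad\mbox{and}\qquad(y_{q-1},\ldots,y_0).
\]
Then $\Sigma=\Sigma^+\sqcup\Sigma^-$, where the shuffles in $\Sigma^+$ end with $y_r$ and those in $\Sigma^-$ end with $y_0$.

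\begin{lemma}\label{walk}
For any $f\in\cO_r$ one has
\[
\langle W(u),S(f)\rangle=(-1)^q\sum_{\Sigma^+}f(y_q,y_{i_1},\ldots,y_{i_r}).
\]
\end{lemma}

\begin{proof}
Take any row with a marked point $y$, and let $y'$ and $y''$ be its left and right neighbours, when they exist. Let us list the pairs $(v,U)$ such that the word of this row occurs in $S_v(U)$.

Suppose that both neighbours exist. The word begins with a letter $B$, so the operator $A_v$ does not contribute. The only two adjacent letters of different type are $B_{y-y'}A_{y''-y}$. By (\ref{der}), the operator $C_v$ produces them in exactly two ways:
\begin{itemize}
\item from $A_{y''-y'}$, with $v=y'-y$ and the sign $-1$;
\item from $B_{y''-y'}$, with $v=y''-y$ and the sign $+1$.
\end{itemize}
If only $y''$ exists, all letters are $A$'s. Then only $A_v$ contributes, with $v=y''-y$ and the sign $+1$. If only $y'$ exists, all letters are $B$'s, and nothing contributes.

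In every case, $U$ is obtained by moving the mark to a neighbour and erasing the point which it has left. The vector $v$ is the new marked point minus the old one. A move to the left gives a sign $-1$.

So the terms of $\langle W(u),S_{v_1}\cdots S_{v_r}(1)\rangle$ correspond to the sequences of $r$ moves which reach $y_r$ only at the last step. The successive marked points $(y_{i_1},\ldots,y_{i_r})$ run through $\Sigma^+$, and there are $q$ moves to the left. Finally, $f^\sharp(v_1,\ldots,v_r)=f(y_q,y_{i_1},\ldots,y_{i_r})$ by translation invariance.
\end{proof}

\begin{proposition}\label{shuf}
Let $\alpha\in\LL(a,b)$ have degree $r+1$ in $a$ and $r$ in $b$, and let $f=f_\alpha$. Then
\[
\Pi_{Y^qX^p}(f)=(-1)^{p-1}\sum_{\Sigma}f(y_q,y_{i_1},\ldots,y_{i_r}).
\]
\end{proposition}

\begin{proof}
Let $\iota$ be the anti-automorphism of $F$ which sends each letter to its negative. Consider the operators of the form
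\[
(\mbox{left multiplication by }\xi)+D,
\]
where $\iota(\xi)=-\xi$ and $D$ is a derivation commuting with $\iota$. They form a Lie algebra, which contains $a_3$ and $b_3$ by (\ref{der}). Hence $\iota$ acts by $-1$ on $\alpha(a_3,b_3)(1)$.

Let $W(u)^{\rm rev}$ be the word $W(u)$ read backwards. The operator $h_3$ has the same non-zero eigenvalue on these two words. So (\ref{vac}) gives
\begin{equation}\label{rev}
\langle W(u),T(f)\rangle=(-1)^{r-1}\langle W(u)^{\rm rev},T(f)\rangle .
\end{equation}

The automorphism $A_v\leftrightarrow B_v$ of $F$ conjugates $C_v$ into $C_{-v}$, and so interchanges $S(f)$ and $T(f)$. It takes $W(u)^{\rm rev}$ to the word of the row $-y_r,\ldots,-y_0$ with the marked point $-y_q$. This row has $p$ points to the left of the mark. Therefore Lemma \ref{walk} gives
\[
\langle W(u)^{\rm rev},T(f)\rangle=(-1)^p\sum_{\Sigma^-}f(-y_q,-y_{i_1},\ldots,-y_{i_r}).
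\]
The function $f$ has degree zero, so the signs of its arguments can be dropped. By (\ref{rev}),
\[
\langle W(u),T(f)\rangle=(-1)^{q-1}\sum_{\Sigma^-}f(y_q,y_{i_1},\ldots,y_{i_r}).
\]
It remains to subtract the formula of Lemma \ref{walk} and multiply by $(-1)^r$.
\end{proof}

\paragraph{Proof of Theorem \ref{tool}c).} Rename the variables:
\[
x_0=y_q,\qquad (x_1,\ldots,x_p)=(y_{q+1},\ldots,y_r),\qquad (x_{p+1},\ldots,x_r)=(y_{q-1},\ldots,y_0).
\]
Then the sum over $\Sigma$ is the left hand side of (\ref{S2}). The claim follows from Proposition \ref{shuf} and the part b). \qed

\section{Applications}

\paragraph{Commutators in $\grt$.} Set $\LL:=\LL(X,Y)$, $\LL':=[\LL,\LL]$ and $\LL'':=[\LL',\LL']$. We have $\grt\subset\LL'$. The bracket of $\grt$ is
\[
\{\psi,\varphi\}=[\psi,\varphi]+D_\psi(\varphi)-D_\varphi(\psi),\qquad D_\psi(X)=0,\quad D_\psi(Y)=[Y,\psi].
\]
The following lemma is standard.

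\begin{lemma}\label{meta}
One has $[\grt,\grt]\subset\LL''$. Every $\psi\in\LL''$ has $(\psi|Y^qX^p)=0$ for all $p,q$.
\end{lemma}

\begin{proof}
The operators $\mathsf{x}={\rm ad}\,X$ and $\mathsf{y}={\rm ad}\,Y$ commute on $\LL'/\LL''$, and this $\Q[\mathsf{x},\mathsf{y}]$-module is generated by $[X,Y]$. Write $\psi\equiv P_\psi\cdot[X,Y]$ with $P_\psi\in\Q[\mathsf{x},\mathsf{y}]$. The derivation $D_\psi$ takes values in $\LL'$, so it acts on $\LL'/\LL''$ by a module map. Since $D_\psi[X,Y]=[X,[Y,\psi]]$, this map is the multiplication by $\mathsf{x}\mathsf{y}P_\psi$. Hence
\[
D_\psi(\varphi)\equiv\mathsf{x}\mathsf{y}P_\psi P_\varphi\cdot[X,Y]\equiv D_\varphi(\psi)\pmod{\LL''}.
\]
This proves the first claim.

Every word occurring in an element of $\LL'$ is mixed. So every word occurring in an element of $\LL''$ is a concatenation of two mixed words. The word $Y^qX^p$ is not of this form.
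\end{proof}

\paragraph{Proof of Theorem \ref{main}.} For $\psi\in[\grt,\grt]_w$ set $z(\psi):=f_{\alpha(\psi)}$. This function has depth $w$ and degree zero. By (\ref{falpha}) it has the allowed poles and satisfies (\ref{S1}). By Theorem \ref{tool}c) and Lemma \ref{meta} it satisfies (\ref{S2}). So $z(\psi)\in\pls_{w,w}$.

Suppose that $z(\psi)\in\fl$. By Theorem \ref{tool}a) and b), we have $(\psi|W)=0$ for all mixed words $W$. Since $\psi\in\LL'$, this means that $\psi=0$.

Thus $z$ embeds $[\grt,\grt]_w$ into $\pls_{w,w}/\fu_{w,w}$. As $\fg\subset\grt$, we get (\ref{bound}). \qed

\paragraph{Proof of Corollary \ref{cor}.} The Lie algebra $\fg$ is free. So $[\sigma_3,\sigma_{w-3}]\neq0$ for even $w\geq8$, and $[\sigma_3,[\sigma_3,\sigma_{w-6}]]\neq0$ for odd $w\geq11$. This gives the first claim.

By the Poincar\'e--Birkhoff--Witt theorem,
\[
\prod_w(1-t^w)^{\dim\fg_w}=1-\frac{t^3}{1-t^2}=\frac{1-t^2-t^3}{1-t^2}.
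\]
Let $s_d$ be the sum of the $d$-th powers of the roots of $x^3-x-1$. Taking logarithms and applying M\"obius inversion, we get
\[
\dim\fg_w=\frac1w\sum_{d|w}\mu(w/d)\,s_d,\qquad w\geq3 .
\]
The two non-real roots have absolute value less than $1$, so $\dim\fg_w\sim\theta^w/w$. The codimension of $[\fg,\fg]_w$ in $\fg_w$ is $1$ for odd $w\geq 3$, and $0$ for even $w$. This gives the second claim and Table \ref{tab}. \qed

\paragraph{A free subalgebra.} The new solutions can be chosen compatibly with the bracket.

\begin{corollary}
The Lie algebra $\pls$ contains a free Lie subalgebra of infinite rank, isomorphic to $[\fg,\fg]$, which consists of functions of degree zero and has zero intersection with $\fl$.
\end{corollary}

\begin{proof}
The Lie algebra $[\fg,\fg]$ is free on infinitely many homogeneous generators, being the commutator subalgebra of a graded free Lie algebra of rank $\geq2$. Lift each generator of weight $w$ to an element of $\grte$ of bidegree $(w,w)$. By Theorem \ref{enr}ii) we get a homomorphism $\psi\mapsto(\psi,\delta_\psi)$ from $[\fg,\fg]$ to $\grte$. Extend it linearly to a section over $\grt$, and use this section in the proof of Theorem \ref{tool}b). Then $z:\psi\mapsto f_{\delta_\psi(a)}$ is, up to an overall sign, a homomorphism on $[\fg,\fg]$. The space $\fl$ is graded by the depth, so the claim follows from the proof of Theorem \ref{main}.
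\end{proof}

\section{Generalizations}

Formula (\ref{groupring}) has integer coefficients and involves only changes of basis of $\Lambda$. So the operators $\Pi_W$ act on functions on $G^r$ for any abelian group $G$. They can therefore be applied in the cyclotomic setting as well.

Conjecture \ref{conj} has a natural modification. Let $\pls^\Pi\subset\pls$ be the common kernel of the operators $\Pi_W$. By Theorems \ref{main} and \ref{tool},
\[
\fu\ \subset\ \pls\cap\fl\ \subset\ \pls^\Pi\ \subsetneq\ \pls .
\]
We do not know whether the first two inclusions are equalities. We also do not know whether $\pls/\pls^\Pi$ is concentrated in degree zero, as all the solutions constructed here are.

\end{document}
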